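\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The networks in which coalitions benefit everyone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wan (2012) proved that, on parallel arcs with convex costs, the formation of coalitions in a nonatomic routing game lowers the cost of every coalition and of the remaining individuals. This work determines all the directed two-terminal networks in which this is true. They are the series compositions of ladders, a ladder being a pair of directed paths joined by noncrossing series-parallel rungs. The class contains the series-parallel networks, for which a bound on the social cost was known, and also the Wheatstone network of Braess's paradox. In these networks every coalition and every individual gains strictly, unless the coalitions leave the aggregate flow unchanged. In every other network, a single coalition can multiply its own cost and the social cost by an arbitrarily large factor.
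\end{abstract}

\section{Introduction}
This paper asks in which networks the commuters of a nonatomic routing game can be sure not to lose when some of them form coalitions. We begin with the earlier work on this question.

Harker \cite{Ha} introduced the games in which coalitions, each splitting its flow so as to minimize its total cost, play together with nonatomic individuals. He described their equilibria by a variational inequality.

Hayrapetyan, Tardos and Wexler \cite{HTW} compared the social cost at such equilibria with that at the Wardrop equilibrium, and called the worst ratio the price of collusion. They showed that it is at most $1$ on parallel arcs with convex costs. Cominetti, Correa and Stier-Moses \cite{CCS} obtained the same bound in general networks when the atomic players are identical. They also gave an example, with two origin/destination pairs, where collusion is harmful.

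Bhaskar, Fleischer and Huang \cite{BFH} extended the bound on the social cost to series-parallel networks. To our knowledge, this is the largest class of networks for which it was known with coalitions of arbitrary sizes.

Wan \cite[Theorem 4.2]{Wan} proved a finer statement on parallel arcs. Unless the aggregate flow is unchanged, each coalition and each individual pays strictly less than at the Wardrop equilibrium. She left other networks for further study. Her theorem is the one improved here, under the same assumption on the costs.

Huang \cite{Hu} studied mergers of atomic players, and showed that they can raise the social cost in very simple networks. Toso, Parise, Frasca and Kibangou \cite{TPFK} studied the social cost as a function of the size of a single coalition, and asked whether it remains monotone beyond parallel arcs.

For Braess's paradox \cite{Br}, the role of the topology is fully understood: the immune networks are the series-parallel ones (Milchtaich \cite{Mi}; Chen, Diao and Hu \cite{CDH}; Cenciarelli, Gorla and Salvo \cite{CGS}). In view of \cite{BFH}, one might expect the same answer for coalitions. The class turns out to be strictly larger.

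\subsection{A sketch of the model}
A unit mass of commuters travels from a common origin to a common destination in a directed network, which may contain cycles. The cost of an arc is a convex increasing function of its load. When every commuter acts alone, the outcome is the \emph{Wardrop equilibrium} (WE). When some of them are grouped in finitely many coalitions, the outcome is a \emph{composite equilibrium} (CE). Uniqueness of the CE is not assumed.

A \emph{ladder} has two rails, one leaving the origin and one entering the destination. Series-parallel rungs lead from the first rail to the second without crossing each other (Figure~\ref{fig}).

\subsection{Main results}
\begin{enumerate}
\item In a series composition of ladders, at every CE, the individuals' cost and the average cost to each coalition are at most the WE cost. They are all strictly lower unless the aggregate flow is the WE (Theorem~\ref{main}).
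\item In every other network, the ratio of the social cost at a CE to the WE cost is unbounded, even with a single coalition. The price of collusion of a network is therefore either $1$ or infinite (Theorem~\ref{char}).
\item In every network, the individuals pay no more than any coalition, and a coalition pays on average no more than any larger one (Lemma~\ref{order}).
\end{enumerate}

\subsection{Organization of the work}
Section~\ref{s2} sets up the model and defines ladders. Section~\ref{s3} collects properties of the CE and of series-parallel networks. Section~\ref{s4} compares the CE with the WE in ladders. Section~\ref{s5} shows that the comparison fails in all other networks. Section~\ref{s6} lists some open problems.

\section{The model and its equilibria}\label{s2}
\subsection{Model and notations}
\paragraph{Network and arc costs.}
A \emph{network} $G$ is a finite directed multigraph with an origin $O$ and a destination $D\neq O$. Paths are simple, and a \emph{route} is a path from $O$ to $D$. Every arc and every vertex is supposed to lie on a route, since the others carry no traffic. In particular, no arc enters $O$ or leaves $D$.

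A \emph{flow} $f$ of \emph{value} $|f|$ is a nonnegative combination of incidence vectors of routes, with coefficients summing to $|f|$. For a vector $a$ indexed by the arcs, $a(P)=\sum_{r\in P}a_r$. The costs are those of \cite{Wan}.

\begin{assumption}\label{A}
On a neighborhood of $[0,1]$, each cost function $c_r$ is convex, strictly increasing and of class $C^1$. It is nonnegative on $[0,1]$.
\end{assumption}
It follows that $c_r'>0$ on $[0,1]$.

\paragraph{Players and average costs.}
There are $K\geq 1$ coalitions, of weights $T^1\geq\dots\geq T^K>0$, and individuals of total weight $T^0=1-\sum_{k\geq1}T^k\geq0$. A profile consists of flows $x^k$ of value $T^k$, $0\leq k\leq K$. Its \emph{aggregate flow} is $x=\sum_k x^k$. Put
\[
a_r=c_r(x_r),\qquad d_r=c'_r(x_r),\qquad \|f\|^2=\sum_r d_rf_r^2 .
\]
The individuals' cost, the average cost to coalition $k$ and the social cost are
\[
Y^0=\min_{P\text{ route}} a(P),\qquad Y^k=\ip{a}{x^k}/T^k,\qquad Y=\ip{a}{x}.
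\]

\paragraph{Ladders.}
The \emph{series composition} of two networks identifies the destination of the first with the origin of the second. Their \emph{parallel composition} identifies the two origins and the two destinations. A network is \emph{series-parallel} if it is built from single arcs by these operations.

\begin{definition}[Ladder]
A \emph{ladder} is the union of two rails and $m+1\geq1$ rungs, as follows.
\begin{enumerate}
\item The \emph{rails} are vertex-disjoint paths. The upper rail runs through $O=u_0,u_1,\dots,u_m$ in this order, and the lower rail through $v_0,v_1,\dots,v_m=D$. Consecutive vertices of either list may coincide, but the pairs $(u_j,v_j)$ are distinct.
\item The \emph{rung} $S_j$ is a series-parallel network from $u_j$ to $v_j$. Its arcs and its inner vertices belong to no rail and to no other rung.
\end{enumerate}
\end{definition}
The ladders with $m=0$ are the series-parallel networks. The Wheatstone network is a ladder with $m=2$, $u_1=u_2$ and $v_0=v_1$.

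\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=latex,every node/.style={draw,circle,inner sep=1pt,minimum size=5mm,font=\scriptsize}]
\begin{scope}
\node(O)at(0,0){$O$};\node(u)at(1.2,.8){};\node(v)at(1.2,-.8){};\node(D)at(2.4,0){$D$};
\draw[->,very thick](O)--(u);\draw[->,very thick](v)--(D);
\draw[->](O)--(v);\draw[->](u)--(v);\draw[->](u)--(D);
\end{scope}
\begin{scope}[xshift=4cm]
\node(a0)at(0,.8){$O$};\node(a1)at(1.3,.8){$u_1$};\node(a2)at(2.6,.8){$u_2$};\node(a3)at(3.9,.8){$u_3$};
\node(b0)at(0,-.8){$v_0$};\node(b1)at(1.3,-.8){$v_1$};\node(b2)at(2.6,-.8){$v_2$};\node(b3)at(3.9,-.8){$D$};
\foreach \i/\j in {0/1,1/2,2/3}{\draw[->,very thick](a\i)--(a\j);\draw[->,very thick](b\i)--(b\j);}
\foreach \i in {0,2,3}{\draw[->](a\i)--(b\i);}
\draw[->](a1)to[bend left=25](b1);\draw[->](a1)to[bend right=25](b1);
\end{scope}
\begin{scope}[xshift=9.5cm]
\node(O)at(0,0){$O$};\node(u)at(1.2,.8){$u$};\node(v)at(1.2,-.8){$v$};\node(D)at(2.4,0){$D$};
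\draw[->](O)--(u);\draw[->](v)--(D);\draw[->](O)--(v);\draw[->](u)--(v);\draw[->](u)--(D);
\draw[->](O)..controls(0,1.8)and(2.4,1.8)..(D);
\end{scope}
\end{tikzpicture}
\caption{Two ladders (rails in bold), and a network which is not a ladder.}\label{fig}
\end{figure}

\subsection{Characterizing equilibria}
\begin{definition}[Composite equilibrium]
A profile is a \emph{CE} if the individuals use only routes of cost $Y^0$ and if, for each $k\geq1$, $x^k$ minimizes $f\mapsto\sum_r f_r\,c_r(f_r+x_r-x^k_r)$ over the flows of value $T^k$.
\end{definition}
The objective of a coalition is convex. A profile is therefore a CE if, and only if,
\begin{equation}\label{VI}
\ip{a}{f-x^0}\geq0\ \text{ when } |f|=T^0,\qquad
\ip{a+dx^k}{f-x^k}\geq0\ \text{ when } |f|=T^k,\ k\geq1 .
\end{equation}
Here $a+dx^k=(a_r+d_rx_r^k)_r$ is the \emph{marginal cost} of coalition $k$. This variational inequality has a solution, by continuity and compactness \cite{Ha}. Without coalitions, its unique solution is the WE. It is denoted by $w$, and its cost by $W$.

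One standard fact will be used without mention. In an acyclic network, if a flow minimizes a linear cost among the flows of its value, then every route contained in its support is a cheapest route. Indeed, each arc of the support is tight for the distances from the origin.

\section{Preliminary properties}\label{s3}
The first lemma ranks the players. It extends a result of \cite[Section 3]{Wan} from parallel arcs to all networks.

\begin{lemma}\label{order}
At any CE of any network, $Y^0\leq Y^K\leq\dots\leq Y^1$. In particular, $Y\leq Y^1$.
\end{lemma}
\begin{proof}
The first inequality is clear. By \eqref{VI}, $p^k=x^k/T^k$ is the unique minimizer of $\ip{a}{p}+\frac12T^k\|p\|^2$ over the flows of value $1$. If $T^k=T^l$, then $p^k=p^l$. If $T^k<T^l$, adding the two optimality inequalities gives $\|p^l\|\leq\|p^k\|$. Hence
$\ip{a}{p^k}\leq\ip{a}{p^l}+\frac12T^k(\|p^l\|^2-\|p^k\|^2)\leq\ip{a}{p^l}$.
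\end{proof}

In the rest of this section, $S$ is a series-parallel network. Its costs $\gamma_r$ are continuous, strictly increasing and unbounded on $[0,\infty)$, and may have any sign. Let $q(n)$ be its WE of value $n\geq0$, and $\Gamma(n)$ the cost of a cheapest route at $q(n)$. The next two lemmas are standard in substance (see \cite{Mi,BFH,CDS}), and are proved in the form needed here.

\begin{lemma}\label{sp1}
\begin{enumerate}
\item $\Gamma$ is continuous, strictly increasing and unbounded. Let $N$ be its inverse, extended by $0$ below $\Gamma(0)$. If the costs are affine, then $N$ is convex on $\mathbb R$.
\item $q(n)$ is nondecreasing in $n$. For $n>0$, it is positive along every route which is cheapest at zero flow.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on the construction of $S$, noting that $N$ is convex exactly when $\Gamma$ is concave. In a series composition, $\Gamma=\Gamma_1+\Gamma_2$ and both components carry $n$. In a parallel composition, $N=N_1+N_2$ and component $i$ carries $N_i(\Gamma(n))$. This amount is nondecreasing in $n$. It is positive if $n>0$ and $\Gamma_i(0)=\Gamma(0)$.
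\end{proof}

The next lemma says that a small flow can be completed under a larger one.

\begin{lemma}\label{sp2}
\begin{enumerate}
\item If $f,g$ are flows in $S$ with $|f|\geq|g|$, there is a flow $z$ of value $|f|-|g|$ such that $g_r+z_r\leq f_r$ whenever $z_r>0$.
\item For every flow $g\neq0$, with $\gamma(g)=(\gamma_r(g_r))_r$ and $P$ ranging over routes,
\[
\min_P\gamma(g)(P)\ \leq\ \Gamma(|g|)\ \leq\ \max_{P\subset\operatorname{supp}g}\gamma(g)(P).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The cases of an arc and of a series composition are immediate. In a parallel composition, let $n_i$ be the value of $f$ minus that of $g$ in component $i$. By induction, take a suitable flow of value $n_i$ in each component with $n_i>0$. Then scale their sum down to the value $n_1+n_2$.

(ii) For $n>|g|$, (i) gives a route along which $g<q(n)$. It costs at most $\Gamma(n)$ at $g$. For $n<|g|$, (i) gives a route along which $g>q(n)$. It lies in the support of $g$ and costs at least $\Gamma(n)$ at $g$. Let $n$ tend to $|g|$.
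\end{proof}

\begin{remark}\label{easy}
Apply (i) with $f=w$, and with $g$ the flow of the opponents of a coalition. By playing $z$, the coalition pays at most $W$ per unit. In a series-parallel network, the weak inequality $Y^k\leq W$ thus needs only nondecreasing costs. Similar arguments are used in Stackelberg routing \cite{Sw}. In the Wheatstone network (i) is false, and the equilibrium conditions of all the players will be needed.
\end{remark}

\section{Comparison between CE and WE in ladders}\label{s4}
\begin{theorem}\label{main}
Let $G$ be a series composition of ladders, with costs satisfying Assumption~\ref{A}, and consider any CE. If $x=w$, then $Y^k=W$ for $0\leq k\leq K$. Otherwise,
\[
Y^0\leq Y^K\leq\dots\leq Y^1<W\qquad\text{and}\qquad Y<W .
\]
\end{theorem}

The first assertion is clear. For the second, by Lemma~\ref{order}, it is enough to show that $Y^1\leq W$, with equality only if $x=w$. In a series composition, equilibria restrict to equilibria of the components, and costs add up. So $G$ is assumed from now on to be a single ladder, and a CE is fixed.

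The difficulty is that a rung used by small players may be abandoned by the largest coalition. The supports are then not nested, as they are in \cite{Wan,BFH}. We express $W$ through a vector indexed by the rungs, and minimize this expression over a larger set of vectors. At the minimum, a maximum principle shows that the abandoned rungs do no harm.

\subsection{The rails}
For each rail arc $r$, subtract $a_r$ from $c_r$. For each rung $S_j$ whose routes contain $r$, add $a_r$ to the costs of the arcs of $S_j$ leaving $u_j$. No route changes its cost, at any flow. Hence one may assume that
\[
a_r=0\quad\text{on the rails}.
\]
The signs of the costs play no role in this section. Each $c_r$ is extended beyond $1$ by its tangent.

For $1\leq i\leq m$, let $\alpha_i$ be the sum of the $d_r$ on the rail segment from $u_{i-1}$ to $u_i$. Let $\beta_i$ be the same sum from $v_{i-1}$ to $v_i$. Put
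\[
\omega_i=\alpha_i+\beta_i>0,\quad \theta_i=\beta_i/\omega_i,\quad\theta_0=1,\quad\theta_{m+1}=0,\qquad b_j=\theta_j-\theta_{j+1}\quad(0\leq j\leq m).
\]
The $b_j$ sum to $1$, but some may be negative. Let $L$ be the symmetric matrix on $\mathbb R^{\{0,\dots,m\}}$ defined by
\[
\ip{\psi}{L\psi}=\sum_{i=1}^m(\psi_i-\psi_{i-1})^2/\omega_i .
\]
Its kernel consists of the constant vectors. If $\kappa\geq0$ is a nonzero diagonal matrix, then $L+\kappa$ is irreducible and positive definite, with nonpositive off-diagonal entries. Its inverse therefore has positive entries, and the inverses of its principal submatrices have nonnegative entries \cite[Chapter 6]{BP}.

For a vector $y=(y_j)_{j=0}^m$ with sum $t$, write $\bar y_i=\sum_{j\geq i}y_j$ and
\[
\phi_j(y)=\sum_{1\leq i\leq j}\alpha_i\bar y_i+\sum_{j<i\leq m}\beta_i(t-\bar y_i).
\]
If a flow $f$ sends $y_h$ through each rung $S_h$, then $\phi_j(y)$ is the sum of $d_rf_r$ over the rail arcs of a route through $S_j$.

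\begin{lemma}\label{rails}
If $\psi_j+\phi_j(y)=\lambda$ for all $j$, then $y+L\psi=tb$. If moreover $t=0$, then $\lambda=\ip{b}{\psi}$.
\end{lemma}
\begin{proof}
One has $\psi_{i-1}-\psi_i=\phi_i(y)-\phi_{i-1}(y)=\omega_i(\bar y_i-\theta_it)$. Solve for $\bar y_i$ and substitute in $y_j=\bar y_j-\bar y_{j+1}$, where $\bar y_0=t$ and $\bar y_{m+1}=0$. This gives the first claim. If $t=0$, then $\ip{b}{\phi(y)}=\sum_i(\alpha_i\theta_i-\beta_i(1-\theta_i))\bar y_i=0$.
\end{proof}

\subsection{The rungs}
Three families of costs are considered on $S_j$: the true costs $c_r$, and the affine costs
\[
\ell_r(s)=a_r+d_r(s-x_r)\leq c_r(s),\qquad \mu_r(s)=a_r+d_rs .
\]
The corresponding functions $\Gamma$ of Section~\ref{s3} are denoted by $\Gamma_j,\Gamma_j^\ell,\Gamma_j^\mu$, and the extended inverses of the last two by $N_j^\ell$ and $M_j$. Let $X_j$ and $y_j^k$ be the values of $x$ and $x^k$ in $S_j$, and put
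\[
H_j=N_j^\ell-X_j .
\]
The function $H_j$ is convex and nondecreasing. It equals $-X_j$ up to $\Gamma_j^\ell(0)$.

For $k\geq1$, let $\lambda^k$ be the least marginal cost of a route for coalition $k$. Put $\psi_j^k=\lambda^k-\phi_j(y^k)$ and $t^k=T^k$. By \eqref{VI}, every route of $S_j$ has marginal cost at least $\psi_j^k$, with equality for those that coalition $k$ uses. So $x^k$ restricts to the WE of $S_j$ for the costs $\mu$, and $y^k_j=M_j(\psi^k_j)$.

For the individuals, put $\psi^0_j=Y^0$ and $t^0=0$. Then $M_j(\psi_j^0)=0$ and $L\psi^0=0$. Together with Lemma~\ref{rails}, this gives, with $M$ acting coordinatewise,
\begin{equation}\label{player}
M(\psi^k)+L\psi^k=t^kb,\qquad 0\leq k\leq K .
\end{equation}
Let $\bar\psi_j=\max_{0\leq k\leq K}\psi_j^k$. For coalition $1$, write $T,y,\psi$ instead of $T^1,y^1,\psi^1$, and let $E_j=\sum_{r\in S_j}d_r(x_r^1)^2$. Since $a=0$ on the rails,
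\begin{equation}\label{cost1}
TY^1=\ip{y}{\psi}-\sum_jE_j .
\end{equation}

The following lemma gathers what is needed about a rung.

\begin{lemma}\label{rung}
\begin{enumerate}
\item $\Gamma_j^\ell\leq\Gamma_j$ and $H_j\leq M_j$.
\item If $X_j>0$, then $\Gamma_j(X_j)\leq\bar\psi_j$, strictly if some coalition uses $S_j$. In all cases, $H_j(\bar\psi_j)\geq0$.
\item For $s<\psi_j$, one has $(\psi_j-s)(y_j+H_j(s))\leq E_j$. If $y_j>0$ and equality holds, then $H_j(s)=0$. Moreover, on the support of $x^1$ in $S_j$, $x$ then agrees with the WE of value $X_j$ for the costs $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
All flows are restricted to $S_j$.

(i) Apply the upper bound of Lemma~\ref{sp2}(ii) to the costs $\ell$, with $g$ a WE for the costs $c$. This gives $\Gamma_j^\ell\leq\Gamma_j$, the case of zero value being clear.

Next, $M_j\geq0$, so suppose that $H_j(s)=n>0$. Then $s=\Gamma_j^\ell(X_j+n)$. Let $q$ be the WE of value $n$ for the costs $\mu$. As $\ell_r(x_r+q_r)=\mu_r(q_r)$, the lower bound of Lemma~\ref{sp2}(ii), with $g=x+q$, gives $\Gamma_j^\mu(n)\leq s$. Thus $n\leq M_j(s)$.

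(ii) Let $X_j>0$. By Lemma~\ref{sp2}(ii), $\Gamma_j(X_j)\leq a(P)$ for some route $P$ of $S_j$ in the support of $x$. If only individuals use $S_j$, then $a(P)=\psi_j^0$. Otherwise, take a coalition $k$ with the largest $y_j^k$. Lemma~\ref{sp1}(ii), for the costs $\mu$, shows that
\begin{equation}\label{nest}
x^k\text{ and }x\text{ have the same support in }S_j .
\end{equation}
Hence $a(P)<(a+dx^k)(P)=\psi^k_j$. The last claim follows from (i) if $X_j>0$, and is trivial if $X_j=0$.

(iii) One may assume that $n=y_j+H_j(s)>0$. Let $g=x-x^1$, and let $f$ be the WE of value $X_j+H_j(s)=|g|+n$ for the costs $\ell$. Its cost is $s$. Take the flow $z$ of value $n$ given by Lemma~\ref{sp2}(i). Its support lies in that of $f$, so
\begin{align*}
ns=\sum_rz_r\ell_r(f_r)&\geq\sum_rz_r\ell_r(g_r+z_r)\\
&=\ip{z}{a+dx^1}+\|z-x^1\|^2-E_j\ \geq\ n\psi_j+\|z-x^1\|^2-E_j .
\end{align*}
This is the inequality. If $y_j>0$, then $E_j>0$, so equality implies $n>0$. It then forces $z=x^1$, whence $H_j(s)=0$. It also forces $f=g+z=x$ on the support of $z$.
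\end{proof}

\subsection{A lower bound on the WE cost}
Replace $c_r$ by $\ell_r$ on the rails only. Let $w^\circ$ be the resulting WE, $W^\circ$ its cost, and $n_j^\circ$ its value in $S_j$. Put $\delta^\circ=n^\circ-X$ and $\Psi_j^\circ=W^\circ-\phi_j(\delta^\circ)$. The Wardrop conditions and Lemma~\ref{rails} give
\begin{equation}\label{ward}
\Psi^\circ_j\leq\Gamma_j(n_j^\circ),\text{ with equality if }n_j^\circ>0;\qquad \delta^\circ=-L\Psi^\circ;\qquad W^\circ=\ip{b}{\Psi^\circ}.
\end{equation}

The next lemma shows that cheaper rails cause no Braess paradox.

\begin{lemma}\label{lin}
$W^\circ\leq W$.
\end{lemma}
\begin{proof}
Let $n_j$ be the value of $w$ in $S_j$. Let $\sigma_j$ be $W$ minus the rail cost at $w$ of the routes through $S_j$. Then $\sigma_j\leq\Gamma_j(n_j)$, with equality if $n_j>0$. Put $\eta_j=\sigma_j-\Psi_j^\circ$. By \eqref{ward}, $\eta_j\geq0$ if $n_j>n_j^\circ$, $\eta_j\leq0$ if $n_j<n_j^\circ$, and $\eta_j=0$ if $n_j=n_j^\circ>0$.

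Let $\Delta_i=\sum_{j\geq i}(n_j-n_j^\circ)$, so that $\Delta_0=\Delta_{m+1}=0$. Let $A_i$ be the true cost of the $i$-th upper segment at $w$, minus its linearized cost at $w^\circ$. Define $B_i$ likewise for the lower segment. Since $c\geq\ell$, one has $A_i\geq\alpha_i\Delta_i$ and $B_i\geq-\beta_i\Delta_i$. For every $j$,
\begin{equation}\label{split}
W-W^\circ=\sum_{i\leq j}A_i+\eta_j+\sum_{i>j}B_i .
\end{equation}

Split $\{1,\dots,m\}$ into maximal intervals on which $\Delta_i$ is positive, zero or negative. On each such interval $I=\{j+1,\dots,h\}$, both $\sum_IA_i$ and $\sum_IB_i$ are nonnegative. This is clear if $\Delta=0$ on $I$. If $\Delta>0$ on $I$, then $n_j<n_j^\circ$ and $n_h>n_h^\circ$. Comparing \eqref{split} at $j$ and at $h$ gives
\[
\sum_IB_i=\sum_IA_i+\eta_h-\eta_j\geq\sum_IA_i\geq0 .
\]
The negative case is symmetric.

If $\Delta\neq0$, use \eqref{split} at the last index of a positive interval, or at the index preceding a negative one. If $\Delta=0$, use it at an index with $n_j>0$. In both cases, its three terms are nonnegative.
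\end{proof}

Let $\Omega$ be the set of vectors $\Psi$ such that, with $\delta=-L\Psi$, for all $j$,
\begin{equation}\label{Omega}
\delta_j\leq H_j(\Psi_j),\qquad\text{and}\qquad \delta_j<0\ \Rightarrow\ \Psi_j\leq\bar\psi_j .
\end{equation}

\begin{lemma}\label{exist}
$\Psi^\circ\in\Omega$, and $\ip{b}{\cdot}$ attains its minimum on $\Omega$.
\end{lemma}
\begin{proof}
If $n_j^\circ>0$, then $\Psi_j^\circ\geq\Gamma_j^\ell(n_j^\circ)$, so $H_j(\Psi_j^\circ)\geq\delta_j^\circ$. If $n_j^\circ=0$, then $\delta_j^\circ=-X_j\leq H_j(\Psi_j^\circ)$. If $\delta_j^\circ<0$, then $\Psi_j^\circ\leq\Gamma_j(X_j)\leq\bar\psi_j$ by Lemma~\ref{rung}(ii). Thus $\Psi^\circ\in\Omega$.

The set $\Omega$ is closed. Let $\Psi\in\Omega$ be nonconstant. One of its largest coordinates has $\delta_j<0$, and is at most $\bar\psi_j$. One of its smallest coordinates has $\delta_j>0$, and is at least $\Gamma_j^\ell(0)$. If $\Psi\in\Omega$ is constant, its value is $\ip{b}{\Psi}$, and this is at least $\Gamma_j^\ell(0)$ for any $j$ with $X_j>0$. So the sublevel sets of $\ip{b}{\cdot}$ on $\Omega$ are compact.
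\end{proof}

The following lemma is the central step. It provides multipliers with the right signs.

\begin{lemma}\label{key}
Let $\Psi$ minimize $\ip{b}{\cdot}$ on $\Omega$, and let $\delta=-L\Psi$. There are a nonzero diagonal matrix $\kappa\geq0$ and a vector $\chi$ with $(L+\kappa)\chi=b$ such that, with
\[
F=\{j:\delta_j=0,\ \chi_j\leq0\},\qquad\Lambda_j(s)=\delta_j+\kappa_j(s-\Psi_j),
\]
the following are true.
\begin{enumerate}
\item If $j\in F$, then $\Lambda_j\equiv0$. If $j\notin F$, then $\kappa_j$ is a subgradient of $H_j$ at $\Psi_j$, and $\Lambda_j\leq H_j$.
\item $\psi^k\leq\Psi+t^k\chi$ for $0\leq k\leq K$.
\item If $\delta_j<0$, then $\chi_j>0$.
\item If $\delta_j>0$, then $\chi_j\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose a subgradient $\kappa_j\geq0$ of each $H_j$ at $\Psi_j$. Since $\sum_j\delta_j=0$, some $j$ has $\delta_j\geq0$ and $X_j+\delta_j>0$. For this $j$, $H_j(\Psi_j)>-X_j=\min H_j$, so $\kappa_j>0$. As $\sum_jb_j=1$, the convex function
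\[
\chi\mapsto\tfrac12\ip{\chi}{L\chi}+\tfrac12\sum_{\delta_j\neq0}\kappa_j\chi_j^2+\tfrac12\sum_{\delta_j=0}\kappa_j\max(\chi_j,0)^2-\ip{b}{\chi}
\]
is coercive. Take a minimizer $\chi$, and reset $\kappa_j$ to $0$ for $j\in F$. The first-order condition reads $(L+\kappa)\chi=b$. Summing its coordinates gives $\sum_j\kappa_j\chi_j=1$, so $\kappa\neq0$. For $j\notin F$, the inequality $\Lambda_j\leq H_j$ follows from $\delta_j\leq H_j(\Psi_j)$.

(ii) By (i) and Lemma~\ref{rung}(i), $\Lambda_j\leq M_j$ for every $j$. Equation \eqref{player} gives
\begin{equation}\label{maxp}
(L+\kappa)(\Psi+t^k\chi-\psi^k)=M(\psi^k)-\Lambda(\psi^k)\geq0 ,
\end{equation}
and $(L+\kappa)^{-1}$ has positive entries.

(iii) Suppose that $\delta_j<0$ and $\chi_j\leq0$, and take $k$ with $\psi_j^k=\bar\psi_j$. By \eqref{Omega} and (ii),
\[
\Psi_j\leq\psi_j^k\leq\Psi_j+t^k\chi_j\leq\Psi_j .
\]
So one coordinate of $\Psi+t^k\chi-\psi^k$ vanishes. As the inverse has positive entries, the right-hand side of \eqref{maxp} must be zero. But $\Lambda_j(\psi_j^k)=\delta_j<0\leq M_j(\psi^k_j)$, a contradiction.

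(iv) Suppose that $\delta_l>0$ and $\chi_l<0$. Let $B=\{j:\delta_j<0,\ \Psi_j=\bar\psi_j\}$. Let $\pi$ be the vector which vanishes on $B$ and for which $\rho=(L+\kappa)\pi$ satisfies $\rho_l=1$ and $\rho_j=0$ for $j\notin B\cup\{l\}$. Then $\pi\geq0$, and hence $\rho\leq0$ on $B$. By (iii),
\[
\ip{b}{\pi}=\ip{\chi}{\rho}\leq\chi_l<0 .
\]
To contradict minimality, it remains to check that $\tilde\Psi=\Psi+\varepsilon\pi$ lies in $\Omega$ for small $\varepsilon>0$. The coordinates of $\tilde\delta=-L\tilde\Psi$ are $\tilde\delta_j=\Lambda_j(\tilde\Psi_j)-\varepsilon\rho_j$.

Consider the first condition in \eqref{Omega}. For $j\notin B\cup F$, $\tilde\delta_j\leq\Lambda_j(\tilde\Psi_j)\leq H_j(\tilde\Psi_j)$. For $j\in F$, $\tilde\delta_j=0\leq H_j(\Psi_j)\leq H_j(\tilde\Psi_j)$. For $j\in B$, $\tilde\Psi_j=\bar\psi_j$ and $\tilde\delta_j<0\leq H_j(\bar\psi_j)$, by Lemma~\ref{rung}(ii).

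Consider the second condition. If $\delta_j>0$, then $\tilde\delta_j>0$. If $\delta_j=0$, then $\tilde\delta_j=\varepsilon\kappa_j\pi_j\geq0$. If $\delta_j<0$, then either $\Psi_j<\bar\psi_j$ or $\pi_j=0$, so $\tilde\Psi_j\leq\bar\psi_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
Take $\Psi,\delta,\kappa,\chi$ as in Lemma~\ref{key}, and put $\zeta=T\chi$ and $\xi=\psi-\zeta$. By \eqref{player} and the equation for $\chi$,
\[
L\xi=\kappa\zeta-y,\qquad T\ip{b}{\Psi}=\ip{\kappa\zeta}{\Psi}-\ip{\zeta}{\delta}.
\]
Together with \eqref{cost1}, these give the identity
\begin{equation}\label{id}
T\bigl(\ip{b}{\Psi}-Y^1\bigr)=\ip{\xi}{L\xi}+\sum_j\Theta_j,\qquad
\Theta_j=E_j-\zeta_j\bigl(y_j+\Lambda_j(\xi_j)\bigr).
\end{equation}
Each $\Theta_j$ is nonnegative. This is clear if $\zeta_j=0$. If $\zeta_j<0$, then $j\in F$ by Lemma~\ref{key}(iii) and (iv), so $\Lambda_j\equiv0$. If $\zeta_j>0$, then $\Lambda_j\leq H_j$, and Lemma~\ref{rung}(iii) applies with $s=\xi_j$. With Lemmas~\ref{lin} and~\ref{exist}, one obtains
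\[
Y^1\leq\ip{b}{\Psi}\leq\ip{b}{\Psi^\circ}=W^\circ\leq W .
\]

Suppose now that $Y^1=W$. Then $\Psi^\circ$ is itself a minimizer. Take $\Psi=\Psi^\circ$, so that $\delta=\delta^\circ$. All the terms of \eqref{id} vanish. Hence $\xi$ is a constant $C$, and $y=\kappa\zeta$. Lemma~\ref{key}(ii), for $k=1$, gives $C\leq\Psi_j$ for all $j$.

Let $\chi_j>0$. If $y_j=0$, then $E_j=0$, and $\Theta_j=0$ gives $\Lambda_j(C)=0$. If $y_j>0$, then $\Theta_j=0$ forces equality in Lemma~\ref{rung}(iii) at $s=C$, and $\Lambda_j(C)=H_j(C)=0$. In both cases,
\begin{equation}\label{eqcase}
\delta_j=\kappa_j(\Psi_j-C)\geq0 .
\end{equation}
By Lemma~\ref{key}(iii), no coordinate of $\delta$ can then be negative. So $\delta=0$, $n^\circ=X$, and $\Psi$ is the constant $W$. Let us show that $x$ restricts to a WE in each rung with $X_j>0$.

{\sc Case 1.} $\chi_j\leq0$. Lemma~\ref{key}(ii) and \eqref{ward} give $\bar\psi_j\leq W=\Gamma_j(X_j)$. By Lemma~\ref{rung}(ii), only individuals use $S_j$, and they take cheapest routes.

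{\sc Case 2.} $\chi_j>0$. As $H_j(\Psi_j)\geq0>-X_j$, one has $\kappa_j>0$. Hence $y_j>0$, and $C=W$ by \eqref{eqcase}. For each coalition $k$,
\[
\psi_j^k\leq W+T^k\chi_j\leq C+\zeta_j=\psi_j ,
\]
so $y_j^k\leq y_j$. By \eqref{nest}, $x^1$ and $x$ have the same support in $S_j$. By Lemma~\ref{rung}(iii), $x$ agrees on this support with the WE of value $X_j$ for the costs $\ell$. The two flows have the same value and $S_j$ is acyclic, so they are equal. Since $\ell$ and $c$ coincide at $x$, this flow is also a WE for $c$.

Thus $x=w^\circ$. The linearized and true costs coincide at $x$, so $x=w$.
\end{proof}

\begin{remark}
For $m=0$ and parallel arcs, Theorem~\ref{main} is the theorem of Wan \cite{Wan}. For $m=0$ in general, its bound on $Y$ is that of \cite{BFH}. To our knowledge, for ladders which are not series-parallel, even the bound on $Y$ is new.
\end{remark}

\section{Impact of the topology on the CE costs}\label{s5}
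This section proves the converse of Theorem~\ref{main}. For a path $P$, the subpath from $p$ to $p'$ is denoted by $P[p,p']$.

\begin{definition}[Bridge and Braess pair]
A \emph{bridge} consists of a route $Z$ through four distinct vertices $s,u,v,t$ in this order, and of two \emph{side paths}, from $s$ to $v$ and from $u$ to $t$. The side paths are vertex-disjoint and meet $Z$ only at their ends. A \emph{Braess pair} is a pair of arcs $(e,e')$ with $e$ on $Z[s,u]$ and $e'$ on $Z[v,t]$, for some bridge.
\end{definition}

The following known result is used: \emph{a network, all of whose arcs lie on routes, is series-parallel or contains a bridge}. For acyclic networks it is due to Duffin \cite{Du}. In general, such a network admits Braess's paradox if it is not series-parallel \cite{CDH}, and a network which admits the paradox contains a bridge \cite{CGS}.

\subsection{Networks in which a coalition is harmful}
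\begin{proposition}\label{bad}
Suppose that some route avoids both arcs of a Braess pair $(e,e')$. Then, for every $R>0$, there are costs satisfying Assumption~\ref{A} and a CE with one coalition, of weight $3/4$, such that $Y^1\geq Y>RW$.
\end{proposition}
\begin{proof}
The bridge contains exactly three routes: $Z$, a route $U$ through $e$ but not $e'$, and a route $V$ through $e'$ but not $e$. Give length $1$ to one arc of each side path, length $0$ to the other arcs of the bridge, and length $A>2$ to all remaining arcs. Then $Z,U,V$ have lengths $0,1,1$, and every other route has length at least $A$. Let $Q$ be a shortest route avoiding $e$ and $e'$. Write its length as $2+\eta$, so that $\eta\geq A-2>0$. For $\varepsilon\geq0$, consider the auxiliary costs
\[
c_e(n)=c_{e'}(n)=h(n)=1+4\eta\,(n-\tfrac12),\qquad c_r(n)=\operatorname{length}(r)+\varepsilon n\quad(r\neq e,e').
\]

First let $\varepsilon=0$. When $e$ and $e'$ both carry $1/2$, every route costs at least $2$, with equality for $Z,U,V$. So $\frac12(U+V)$ is a WE, and $W=2$. Consider the profile
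\[
x^0=\tfrac14Z,\qquad x^1=\tfrac14(U+V+Q).
\]
It puts $1/2$ on $e$ and on $e'$, and the marginal cost of each of these arcs is $1+\eta$. Every route thus has marginal cost at least $2+\eta$, with equality for $U,V,Q$. The profile satisfies \eqref{VI}, and
\begin{equation}\label{values}
Y^0=2,\qquad Y^1=2+\eta/3,\qquad Y=2+\eta/4 .
\end{equation}

If $\tilde x$ is another solution of \eqref{VI}, adding the inequalities for $x$ and $\tilde x$ gives
\[
\sum_{r\in\{e,e'\}}\bigl[(x_r-\tilde x_r)^2+(x_r^1-\tilde x_r^1)^2\bigr]\leq0 .
\]
So all the solutions have the same arc costs and marginal costs. They also have the same value of $T^1Y^1=T^1\min_P(a+dx^1)(P)-\|x^1\|^2$, and hence they all satisfy \eqref{values}. In the same way, every WE puts $1/2$ on $e$ and on $e'$, and costs $2$.

For $\varepsilon>0$, take a solution of \eqref{VI} and the WE. As $\varepsilon\to0$, their limit points are equilibria for $\varepsilon=0$. So their loads on $e$ and $e'$ tend to $1/2$, and $Y/W$ tends to $1+\eta/8$.

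It remains to make $h$ nonnegative. Below $n_0=\frac12-\frac1{8\eta}$, replace $h(n)$ by $\frac12\exp(8\eta(n-n_0))$. For $\varepsilon>0$, the costs now satisfy Assumption~\ref{A}. They are unchanged near $1/2$, so for small $\varepsilon$ the same flows remain equilibria, with the same costs. Take $A$ large, and use Lemma~\ref{order}.
\end{proof}

\begin{example}\label{ex}
In the third network of Figure~\ref{fig}, let $Ou$ and $vD$ cost $2n$ at load $n$. Let $uv$ cost $0$, let $Ov$ and $uD$ cost $1$, and let $OD$ cost $5/2$. This is the case $\eta=1/2$. One has $W=2$, whereas a coalition of weight $3/4$ pays $13/6$ on average and the social cost is $17/8$. The inequalities persist when small slopes are added. So the social cost need not decrease with the size of the coalition when there is one origin and one destination, and the monotonicity asked about in \cite{TPFK} fails in general networks.
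\end{example}

\begin{remark}
The construction relies on the fact that the WE cost in Braess's network \cite{Br} is constant over a range of demands. No priority is claimed for the mere existence of an example in which collusion hurts. What is needed here is an example in every network that satisfies the hypothesis of Proposition~\ref{bad}.
\end{remark}

\subsection{Structure of the remaining networks}
\begin{proposition}\label{struct}
If every Braess pair of $G$ meets every route, then $G$ is a series composition of ladders.
\end{proposition}
\begin{proof}
Suppose first that a vertex $p\neq O,D$ lies on every route. A path $P[O,p]$ and a path $P'[p,D]$, taken from two routes, meet only at $p$, since otherwise some route would avoid $p$. So $G$ is the series composition of two networks. Both inherit the hypothesis, and induction applies.

Suppose then that there is no such vertex, and that $G$ is not series-parallel. It has a Braess pair $(e,e')$. By the hypothesis, no route is a single arc. By Menger's theorem, there are two routes $U,V$ with disjoint sets of inner vertices $U^\circ,V^\circ$. One may assume that $e\in U$ and $e'\in V$. The part of the bridge from the head of $e$ to the tail of $e'$ then leads from $U^\circ$ to $V^\circ$.

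Call \emph{link} a path from $U^\circ$ to $V^\circ$ with no inner vertex on $U\cup V$. Every walk from $U^\circ$ to $V^\circ$ contains a link, so links exist. A link from $p$ to $p'$ forms a bridge with $U$ and $V$. By the hypothesis,
\begin{equation}\label{cut}
\text{every walk from $O$ to $D$ contains all the arcs of $U[O,p]$ or all those of $V[p',D]$.}
\end{equation}
Let $u^*$ be the last vertex of $U$ at which a link starts, and $v^*$ the first vertex of $V$ at which a link ends. Take $U[O,u^*]$ and $V[v^*,D]$ as the upper and lower rails, each ordered along its direction. Then
\begin{equation}\label{meet}
\text{every walk from $U^\circ$ to $V^\circ$ meets both rails.}
\end{equation}
The proof proceeds in four steps.

(a) \emph{Only rail arcs enter the upper rail, and only rail arcs leave the lower rail.}
Let a route $P$ enter a vertex $p$ of the upper rail. The walk $P[O,p]\,U[p,D]$ avoids the last arc of $V$. By \eqref{cut}, for a link starting at $u^*$, it contains the rail arc entering $p$. So $P$ enters $p$ by this arc. The other claim is symmetric.

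Every route $P$ therefore follows the upper rail up to a vertex $u(P)$. It continues with a \emph{middle part} whose inner vertices are off the rails, and it follows the lower rail from a vertex $v(P)$ on.

(b) \emph{No routes $P,P'$ satisfy $u(P)<u(P')$ and $v(P')<v(P)$.}
Otherwise, the middle part of $P'$ leads from $U^\circ$ to $V^\circ$ and contains a link. The ends of this link lie on the rails, so they are $u(P')$ and $v(P')$. The route $P$ then contradicts \eqref{cut}.

(c) \emph{If $P$ and $P'$ share a vertex off the rails, then $u(P)=u(P')$ and $v(P)=v(P')$.}
By symmetry, it is enough to exclude $u(P)<u(P')$. Put $p=u(P')$. Let $z$ be the first vertex of $P'$ after $p$ that lies on $P$. It is off the rails.

The route $P$ misses the rail arc entering $u^*$, so \eqref{cut} gives $v(P)\in V^\circ$. From any off-rail vertex of $P$, or from any vertex of $P'[p,z]$ other than $p$, one can reach $v(P)$ without meeting the upper rail. By \eqref{meet}, none of these vertices lies on $U$. Also $z\notin V$, by \eqref{meet} applied to $P'[p,z]$.

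Consequently, the route $U[O,p]\,P'[p,z]\,P[z,D]$ and the side paths $P[u(P),z]$ and $U[p,D]$ form a bridge. The arc of $U$ entering $p$ and the arc of $P$ leaving $z$ are a Braess pair. The route $V$ avoids both, a contradiction.

(d) \emph{Conclusion.}
Group the middle parts according to their two ends, and call the union of each group a rung. By (c), distinct rungs share no arc and no inner vertex. By (b), they can be numbered so that both ends are nondecreasing along the rails. The first rung goes from $O$ to $v^*$ and contains the middle part of $V$. The last goes from $u^*\neq O$ to $D$ and contains that of $U$. A bridge inside a rung would extend along the rails to a bridge of $G$, with a Braess pair avoided by $U$ or by $V$. So every rung is series-parallel, and $G$ is a ladder.
\end{proof}

The preceding results combine into the following characterization.

\begin{theorem}\label{char}
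For a network $G$, with costs ranging over those satisfying Assumption~\ref{A}, the following are equivalent.
\begin{enumerate}
\item $G$ is a series composition of ladders.
\item For all costs and all weights, every CE satisfies $Y^k\leq W$ for $0\leq k\leq K$.
\item The ratio $Y/W$ is bounded over all costs and all CE with a single coalition, of weight $3/4$.
\item Every Braess pair meets every route.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Proposition~\ref{bad} gives (iii)$\Rightarrow$(iv), and Proposition~\ref{struct} gives (iv)$\Rightarrow$(i).
\end{proof}

\begin{remark}
If $G$ is acyclic, affine costs already suffice to violate (ii) when (i) fails. Keep $h$ affine in the proof of Proposition~\ref{bad}, and number the vertices in topological order. To the cost of each arc, add a large multiple of the number of its head minus that of its tail. All the costs become nonnegative, and all the routes gain the same constant. Hence $Y>W$ still holds.
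\end{remark}

\section{Some problems for future research}\label{s6}
\subsection{Size of a unique coalition}
On parallel arcs, the equilibrium costs do not increase when a unique coalition grows \cite{Wan,TPFK}. By Proposition~\ref{bad}, the social cost can have this property only in series compositions of ladders. Whether it has it in all of them is not settled here.

\subsection{The individuals' cost}
In \eqref{values}, the coalition loses but the individuals do not. The class of networks in which $Y^0\leq W$ always holds may thus be larger than that of Theorem~\ref{char}.

\subsection{Nonconvex costs}
Remark~\ref{easy} uses no convexity, whereas Section~\ref{s4} relies on it. It would be interesting to know which ladders retain the inequalities $Y^k\leq W$ for all increasing costs.

\end{document}
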